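\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Optimal order of near-cloaking]{On the optimal order of near-cloaking in acoustic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Acoustic scattering, invisibility cloaking, transformation optics, lossy layer, S-vanishing structures, two-sided estimates}


\begin{abstract}
We consider regularized transformation cloaks for the Helmholtz equation in $\R^N$, $N\ge2$, with regularization parameter $\eps$. We determine, up to constants, the largest scattering amplitude that an arbitrary hidden medium can produce. The result covers measurable anisotropic lossy layers of every density and every loss strength, with loss tangent bounded below. No such layer improves on the order $\eps^N$ by itself. With an additional bounded lossless coating, the best possible order is $\eps^{N+2}$ if the coating is fixed, while every power of $\eps$ is attained if it is tuned to the frequency. We also show that a sufficiently dense layer hides active sources exponentially well, even when the cloaked medium does not absorb.
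\end{abstract}

\maketitle

\section{Introduction}

We study how accurately a regularized transformation cloak can hide an arbitrary object from acoustic waves. Let $N\ge2$. Let $\Sigma\Subset D\Subset\Omega$ be bounded Lipschitz domains in $\R^N$ such that $0\in D$ and the sets
\[
L=D\setminus\overline\Sigma,\qquad G=\R^N\setminus\overline D
\]
are connected. Fix $\omega>0$. Given an entire solution $u^i$ of $\Delta u^i+\omega^2u^i=0$ and a source $f\in L^2(\Sigma)$, the total wave solves
\begin{equation}\label{eq:phys}
\nabla\cdot(\sigma\nabla u)+\omega^2qu=f\quad\text{in }\R^N,\qquad u-u^i\ \text{is outgoing},
\end{equation}
where
\[
(\sigma,q)=\begin{cases}
(I,1)&\text{in }\R^N\setminus\Omega,\\
(\sigma_c,q_c)&\text{in }\Omega\setminus D,\\
(\sigma_l,q_l)&\text{in }L,\\
(\sigma_a,q_a)&\text{in }\Sigma.
\end{cases}
\]
The scattering amplitude $A$ is defined by $u-u^i=|x|^{(1-N)/2}e^{i\omega|x|}(A(\hat x)+o(1))$, where $\hat x=x/|x|$. The content $(\sigma_a,q_a)$ is only required to be \emph{regular}: $\sigma_a$ is real, symmetric, bounded and uniformly elliptic, and $q_a$ is bounded with $\Im q_a\ge0$. No control on these bounds is assumed.

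The cloak $(\sigma_c,q_c)$ comes from transformation optics \cite{GLU,Leo,PSS}. Let $F_\eps$ be an orientation-preserving bi-Lipschitz map of $\R^N$ which is the identity outside $\Omega$ and equals $x/\eps$ on $\eps D$. We set
\[
(\sigma_c,q_c)=(F_\eps)_*\big(\sigma_0(\cdot/\eps),q_0(\cdot/\eps)\big),\qquad
F_*(\sigma,q)=\Big(\frac{DF\,\sigma\,DF^T}{\det DF},\frac{q}{\det DF}\Big)\circ F^{-1}.
\]
Here $\sigma_0$ (a symmetric matrix) and $q_0$ are real and measurable on $G$, lie between $K^{-1}$ and $K$ for a fixed $K\ge1$, and equal $I$ and $1$ outside a fixed ball $B=B_R\supset\overline D$. We call $(\sigma_0,q_0)$ the \emph{coating}. The usual cloak is the uncoated one, $(\sigma_0,q_0)=(I,1)$, and a coating changes its parameters by at most the factor $K$. The lossy layer is
\begin{equation}\label{eq:layer}
\sigma_l=\eps^{N-2}\delta\,g(x),\qquad q_l=\eps^N\eta\,(\alpha(x)+i\beta(x)),
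\end{equation}
where $\delta,\eta>0$ are arbitrary and $g,\alpha,\beta$ are real and measurable, with
\[
g=g^T,\qquad K^{-1}I\le g\le KI,\qquad |\alpha|\le K,\qquad K^{-1}\le\beta\le K .
\]
All of these data may depend on $\eps$. We measure the performance of the device by its \emph{visibility}
\[
V=\sup\big\{|A(\hat x)|:\ \hat x\in\mathbb S^{N-1},\ \|u^i\|_{H^1(\Omega)}\le1,\ f=0,\ (\sigma_a,q_a)\text{ regular}\big\}.
\]
We write $V_h$ for the same quantity when $D$ is replaced by a sound-hard obstacle.

Kohn, Onofrei, Vogelius and Weinstein \cite{KOVW} showed that resonant contents defeat a cloak without a lossy layer. For $\delta=1$, $\eta=\eps^{-2}$ they obtained the accuracy $|\ln\eps|^{-1}$ if $N=2$ and $\eps$ if $N=3$; see also \cite{Ng,NV}. Liu and Sun \cite{LS} reached $\eps^N$ with a layer of high density. Liu \cite{Liu} then considered uncoated cloaks with $\delta=\eps^r$, $\eta=1$, and proved
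\begin{equation}\label{eq:Liu}
V\le C\eps^{\min\{N,\,N+2r-4\}}\qquad\text{for }r>2-N/2 .
\end{equation}
There $D$ is convex and $C^2$, $\Sigma=\frac12D$, and $g$ is $C^2$ and adapted to the normal of $\partial D$. Li, Liu, Rondi and Uhlmann \cite{LLRU} proved qualitative convergence for much more general layers and geometries, and \cite{DLU} gives rates for cloaks generated by curves and screens.

To our knowledge, $\eps^N$ is the best order proved so far for a penetrable layer with arbitrary content. Ammari, Kang, Lee and Lim \cite{AKLL} obtained higher orders for a coated sound-hard disk, on the condition that certain \emph{S-vanishing} coatings exist. They studied these coatings numerically and left their existence open. For the conductivity equation, the analogous existence problem is treated in \cite{SD,DLT}.

We prove three results.
\begin{itemize}
\item Theorem~\ref{thm:1} gives matching upper and lower bounds on $V$ for every layer \eqref{eq:layer} and every coating. In particular, it removes the structural hypotheses from \eqref{eq:Liu}, shows that its exponent is exact, and finds the order for all real $r$.
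\item Theorem~\ref{thm:2} goes beyond $\eps^N$. Coatings tuned to $\eps\omega$ give every power of $\eps$, uniformly in the content. For coatings independent of $\eps$, the optimal order is exactly $\eps^{N+2}$.
\item Theorem~\ref{thm:3} treats active contents. For $r>2$ it replaces the bound $\eps^{N/2}\|f\|_{L^2}$ of \cite{Liu} by an exponentially small one. For a fixed content it also removes the hypothesis that the medium absorbs on the support of $f$.
\end{itemize}
Section~2 contains the statements and proofs, and Section~3 discusses their scope.

\section{Main results}

Throughout, $\eps<\eps_0$. Unless stated otherwise, $\eps_0$, the constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $N,\omega,\Sigma,D,\Omega,R,K$. Put $\ell=1$ if $N\ge3$ and $\ell=|\ln\eps|$ if $N=2$, and define
\[
k=\eps\omega,\quad \theta=\eps^2\eta,\quad h=\min\{1,\sqrt{\delta/\theta}\},\quad \lambda=\delta/h,\quad \kappa=\min\{\lambda,\ell^{-1}\}.
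\]
The number $h$ is the depth to which waves penetrate the layer. Note that $\theta h\le\lambda$, with equality if $h<1$.

We begin by passing to the virtual space. By the transformation invariance of \eqref{eq:phys} (see \cite{KOVW,LLRU}), the function $v(x)=u(F_\eps(\eps x))$ solves $\nabla\cdot(\tilde\sigma\nabla v)+pv=\eps^{2-N}f$ with incident wave $e(x)=u^i(\eps x)$, where
\[
(\tilde\sigma,p)=\begin{cases}
(\sigma_0,\ k^2q_0)&\text{in }G,\\
(\delta g,\ \omega^2\theta(\alpha+i\beta))&\text{in }L,\\
\eps^{2-N}(\sigma_a,\ \omega^2q_a)&\text{in }\Sigma .
\end{cases}
\]
By a \emph{wave} we mean such a function $e$ with $\|u^i\|_{H^1(\Omega)}\lesssim1$. Interior estimates give $|D^me|\le C_m\eps^m$ on $\overline B$. The plane waves $e_d=e^{ikd\cdot x}$, $|d|=1$, are waves. So is their mean $j$ over $d$, which is real and radial and equals $1+O(\eps^2)$ in $C^1(\overline B)$. Green's representation formula gives
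\begin{equation}\label{eq:far}
A(\hat x)=c_0\eps^{N-2}\cA(e,e_{-\hat x}),\qquad \cA(e,e')=\int_{\partial B}(v\,\partial_ne'-e'\partial_nv),
\end{equation}
where $c_0=c_0(N,\omega)\neq0$ and normal derivatives are taken from outside.

Let $T$ send the trace on $\partial B$ of an outgoing solution to minus its normal derivative. With $E=B\setminus\overline D$, define
\begin{gather*}
\fe(v,\vp)=\int_E(\sigma_0\nabla v\cdot\nabla\vp-k^2q_0v\vp)+\int_{\partial B}\vp\,Tv,\\
\fd(v,\vp)=\int_D(\tilde\sigma\nabla v\cdot\nabla\vp-pv\vp),\qquad
J_e(\vp)=\int_{\partial B}(\partial_ne+Te)\vp .
\end{gather*}
The forms $\fe$ and $\fd$ are bilinear and symmetric. We abbreviate $\fe(v,\bar v)$ to $\fe[v]$, and similarly for other forms. The problem becomes
\begin{equation}\label{eq:weak}
\fe(v,\vp)+\fd(v,\vp)=J_e(\vp)-\eps^{2-N}\int_\Sigma f\vp\qquad\text{for all }\vp\in H^1(B),
\end{equation}
and $\cA(e,e')=J_{e'}(v-e)$. The sound-hard field $\hat e\in H^1(E)$ solves $\fe(\hat e,\cdot)=J_e$, and we put $\cA_h(e,e')=J_{e'}(\hat e-e)$.

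Taking imaginary parts shows that a solution of the homogeneous problem \eqref{eq:weak} vanishes in $L$ and wherever $\Im q_a>0$. By \eqref{eq:coer} below, it also vanishes in $E$. We do not assume unique continuation, so such \emph{trapped modes} may exist inside $\Sigma$. By the Fredholm alternative, \eqref{eq:weak} is solvable exactly when $f$ annihilates them, and in particular when $f=0$. They do not affect $A$.

Our first theorem concerns passive contents.

\begin{thm}\label{thm:1}
Let $\cE=\eps^{N-2}(\kappa+\kappa^2/\theta)$. For all $\delta,\eta>0$, every layer \eqref{eq:layer} and every coating,
\begin{equation}\label{eq:main}
c\min\{1,\ V_h+\cE\}\le V\le C\,(V_h+\cE).
\end{equation}
For the uncoated cloak, $V_h\asymp\eps^N$.
\end{thm}

\begin{rem}\label{rem:1}
If $\delta=\eps^r$ and $\eta=1$, then
\begin{equation}\label{eq:table}
\cE\asymp\begin{cases}
\eps^{N-4}\ell^{-2},&r\le0,\\
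\eps^{N+2r-4},&0<r\le2,\\
\eps^{N-1+r/2},&r\ge2,
\end{cases}
\end{equation}
for $\eps$ small in terms of $r$. Put $s=\min\{N,\ N-4+2\max\{r,0\}\}$. The uncoated cloak has $V\asymp\eps^s$ if $s>0$, and $V\ge c$ if $s\le0$. So the condition $r>2-N/2$ in \eqref{eq:Liu} is necessary for cloaking when $N\le4$. When $N\ge5$ every $r$ works, and for $r<0$ the true order is better than \eqref{eq:Liu}.

The layer of \cite{KOVW} has $V\asymp\eps^{N-2}/\ell$. In general, an uncoated cloak has $V\gtrsim\eps^N$, and it attains this order if and only if $\delta\lesssim\eps^2\min\{\eta^{1/2},\eta^{-1}\}$.
\end{rem}

The proof takes four lemmas. The first concerns the exterior problem. Set
\[
|\vp|_E^2=\|\nabla\vp\|_{L^2(E)}^2+\ell^{-1}\|\vp\|_{L^2(E)}^2,
\]
so that $\ell^{-1/2}\|\vp\|_{H^1(E)}\le|\vp|_E\le\|\vp\|_{H^1(E)}$.

\begin{lem}\label{lem:ext}
For $\vp,\vp'\in H^1(E)$ and waves $e,e'$, we have
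\begin{gather}
\Re\fe[\vp]\gtrsim|\vp|_E^2,\qquad |\fe(\vp,\vp')|\lesssim|\vp|_E|\vp'|_E,\label{eq:coer}\\
0\le-\Im\fe[\vp]\lesssim\eps^{N-2}\ell^{-2}\|\vp\|_{H^1(E)}^2,\qquad |J_e(\vp)|\lesssim\ell^{-1}\|\vp\|_{H^1(E)},\label{eq:im}\\
|\hat e-e|_E\lesssim\eps,\qquad |\cA_h(e,e')|\lesssim\min\{\eps^2,\ \|e\|_{H^1(B)}\|e'\|_{H^1(B)}\}.\label{eq:hard}
\end{gather}
Without a coating, $|\cA_h(j,j)|\asymp\eps^2$.
\end{lem}

\begin{proof}
On spherical harmonics of degree $n$, the operator $T$ is multiplication by $t_n=-\mathsf h_n'(R)/\mathsf h_n(R)$. Here $\mathsf h_n(s)=s^{1-N/2}H^{(1)}_\nu(ks)$ and $\nu=n+N/2-1$. The recurrence and Wronskian relations give
\[
t_n=\frac{n+N-2}{R}-k\frac{H^{(1)}_{\nu-1}(kR)}{H^{(1)}_\nu(kR)},\qquad -\Im t_n=\frac{2}{\pi R\,|H^{(1)}_\nu(kR)|^2}.
\]
By Nicholson's formula \cite[\S13.73]{Wat}, $|H^{(1)}_\nu(s)|$ decreases in $s$ and increases in $|\nu|$. Hence $t_n=(n+N-2)/R+O(k)$ uniformly in $n$, except when $N=2$ and $n=0$, where $t_0\sim1/(R\ell)$. Also $0<-\Im t_n\le-\Im t_0\lesssim\eps^{N-2}\ell^{-2}$.

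Split $\vp$ into its mean on $\partial B$ and a remainder, whose $H^1(E)$ norm is controlled by $\|\nabla\vp\|_{L^2(E)}$. Since $k^2\ell\to0$ and $e=e(0)+O(\eps)$ in $C^1(\overline B)$, we obtain \eqref{eq:coer} and \eqref{eq:im}.

Next define
\[
\fn(e,\vp)=\int_B(\nabla e\cdot\nabla\vp-k^2e\vp)-\int_E(\sigma_0\nabla e\cdot\nabla\vp-k^2q_0e\vp).
\]
This depends only on $\vp|_E$. Integration by parts gives
\begin{equation}\label{eq:n}
\fe(\hat e-e,\vp)=\fn(e,\vp),\qquad \cA_h(e,e')=\fn(e',\hat e).
\end{equation}
Put $[e]=\|\nabla e\|_{L^2(B)}+\eps^2\ell^{1/2}\|e\|_{L^2(B)}$. Using an extension from $E$ to $B$ that preserves constants, we find $|\fn(e,\vp)|\lesssim[e]\,|\vp|_E$. Therefore
\[
|\hat e-e|_E\lesssim[e],\qquad |\cA_h(e,e')-\fn(e',e)|\lesssim[e][e'],
\]
which implies \eqref{eq:hard}. Finally, $[j]^2\lesssim\eps^4\ell$, and without a coating $\fn(j,j)=-k^2|D|+O(\eps^4)$.
\end{proof}

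Now let $f=0$. Then $\fd(v,\vp)$ depends only on the trace of $\vp$ on $\partial D$. For $x\in D$, write $\mathsf d(x)=\operatorname{dist}(x,\partial D)$. Let $d_0=\frac13\operatorname{dist}(\Sigma,\partial D)$ and $\chi=(1-\mathsf d/(hd_0))_+$, and set
\[
X=h^{-1/2}\|v\|_{L^2(L)},\qquad Y=h^{1/2}\|\chi\nabla v\|_{L^2(L)},\qquad Q=\int_\Sigma\Im p\,|v|^2 .
\]

\begin{lem}\label{lem:layer}
For every regular content,
\begin{gather}
|\fd(v,\vp)|\lesssim\lambda(X+Y)\|\vp\|_{H^1(E)},\label{eq:flux}\\
\|v\|^2_{L^2(\partial D)}\lesssim X(X+Y),\qquad \|v\|_{H^{1/2}(\partial D)}\lesssim h^{-1/2}(X+Y),\label{eq:trace}\\
\Re\fd[v]\ge c\lambda Y^2-C\lambda X^2,\qquad -\Im\fd[v]\asymp\theta hX^2+Q.\label{eq:cacc}
\end{gather}
\end{lem}

\begin{proof}
Extend $\vp$ to $D$ with comparable $H^1$ norm. Since $D$ is Lipschitz, the $L^2$ norm of $\vp$ on $\operatorname{supp}\chi$ is at most $Ch^{1/2}\|\vp\|_{H^1(D)}$. We have $\fd(v,\vp)=\fd(v,\chi^2\vp)$, $|\nabla\chi|\lesssim h^{-1}$ and $|p|\lesssim\theta\le\delta h^{-2}$ in $L$. This gives \eqref{eq:flux}.

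For \eqref{eq:trace}, note that $\|\chi v\|_{H^1(D)}\lesssim h^{-1/2}(X+Y)$, and apply to $\chi v$ the trace theorem and the inequality
\begin{equation}\label{eq:mult}
\|\vp\|_{L^2(\partial D)}^2\lesssim\|\vp\|_{L^2(D)}\|\vp\|_{H^1(D)} .
\end{equation}
The first part of \eqref{eq:cacc} follows from $\fd[v]=\fd(v,\chi^2\bar v)$ and Young's inequality. The second is immediate from the definition of $\fd$.
\end{proof}

As in \cite{KOVW,LS,Liu}, we bound the field in the layer by the energy absorbed there. Put $z=v-\hat e$ in $E$. Then $\fe(z,\vp)=-\fd(v,\vp)$, and by symmetry
\begin{equation}\label{eq:id}
\fe[z]+\fd[v]=\fd(v,\overline{\hat e}),\qquad \cA(e,e')-\cA_h(e,e')=-\fd(v,\widehat{e'}).
\end{equation}

\begin{lem}\label{lem:upper}
For every regular content and all waves $e,e'$,
\[
X+Y\lesssim\frac{\lambda}{\theta h},\qquad
\max\{\Re\fd[v],-\Im\fd[v]\}\le\frac{C\kappa^2}{\theta h^2},\qquad
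|\cA-\cA_h|(e,e')\lesssim\kappa+\frac{\kappa^2}\theta .
\]
\end{lem}

\begin{proof}
We first observe that, for $w\in H^1(E)$ and $\gamma>0$,
\begin{equation}\label{eq:boot}
|\fe[w]+\fd[v]|\lesssim\gamma(X+Y)\quad\Longrightarrow\quad X+Y\lesssim\gamma/(\theta h).
\end{equation}
Indeed, by \eqref{eq:coer} and \eqref{eq:cacc}, the real part gives $Y\lesssim X+\gamma/\lambda$. The imaginary part then gives $\theta hX^2\lesssim\gamma(X+\gamma/\lambda)$, and $\theta h\le\lambda$. In this situation we also have $\max\{\Re\fd[v],-\Im\fd[v]\}\le C\gamma^2/(\theta h)$.

Since $\|\hat e\|_{H^1(E)}\lesssim1$, \eqref{eq:flux} and \eqref{eq:id} allow us to take $w=z$ and $\gamma=\lambda$. This proves the first assertion, and it gives $|\cA-\cA_h|\lesssim\lambda^2/(\theta h)$. The last quantity is $\lambda^2/\theta$ if $h=1$ and $\lambda$ if $h<1$. The lemma follows when $\kappa=\lambda$.

Suppose now that $\kappa=\ell^{-1}$. On functions vanishing on $\partial D$, the form $\fe$ is uniformly coercive in $H^1(E)$. Let $\check e$ be the sound-soft field: it vanishes on $\partial D$ and satisfies $\fe(\check e,\vp)=J_e(\vp)$ for all $\vp$ vanishing there. By \eqref{eq:im}, $\|\check e\|_{H^1(E)}\lesssim\kappa$.

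The function $w=v-\check e$ solves the homogeneous exterior equation with Dirichlet data $v|_{\partial D}$. Hence $\|w\|_{H^1(E)}\lesssim h^{-1/2}(X+Y)$ by \eqref{eq:trace}. Moreover,
\[
|\fe[w]+\fd[v]|=|J_e(\bar w)-\fe(\check e,\bar w)|\lesssim\kappa\|w\|_{H^1(E)} .
\]
So \eqref{eq:boot} applies with $\gamma=\kappa h^{-1/2}$, which proves the second assertion.

If $h=1$, we have obtained $\|v\|_{H^1(E)}\lesssim1+\kappa/\theta$. If $h<1$, then $\theta h=\lambda$, and \eqref{eq:cacc} gives $\Re\fd[v]-C\Im\fd[v]\ge0$. Testing \eqref{eq:weak} with $\bar v$ then yields $|v|_E^2\lesssim\ell^{-1/2}|v|_E$, so $\|v\|_{H^1(E)}\lesssim1$. In both cases $|\cA|=|J_{e'}(v-e)|\lesssim\kappa+\kappa^2/\theta$, while $|\cA_h|\lesssim\eps^2\le\kappa$.
\end{proof}

For the lower bound we take $e=j$. In the resonant range we use a content matched to its surroundings, as in the maximum power transfer theorem of circuit theory.

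\begin{lem}\label{lem:lower}
There is a homogeneous isotropic regular content for which
\[
\eps^{N-2}|\cA(j,j)|\gtrsim\min\{1,\cE\}.
\]
\end{lem}

\begin{proof}
The imaginary part of $\int_{\partial B}\bar v\,\partial_nv$ equals $\Im\fd[v]$. Expanding $v=j+(v-j)$ in this integral gives the optical theorem
\begin{equation}\label{eq:opt}
\Im\cA(j,j)=-\Im\fd[v]-\Im\fe[v-j]\gtrsim\theta hX^2+Q .
\end{equation}
We distinguish three cases, using small constants $c_*$ and $c_1$ chosen in this order.

\emph{Case 1: $\theta\le c_*\kappa$.} Then $h=1$ and $\kappa=\min\{\delta,\ell^{-1}\}$. Let $\fb$ be the form $\fe+\fd$ with the integral over $\Sigma$ omitted. Let $H\subset H^1(B)$ consist of the functions that are constant on $\Sigma$, and let $H_0$ consist of those that vanish there. For $\vp\in H$, Poincar\'e's inequality gives
\[
\|\vp\|_*^2:=|\vp|_E^2+\delta\|\nabla\vp\|_{L^2(L)}^2\gtrsim\kappa\|\vp\|_{H^1(B)}^2 .
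\]
So, for small $c_*$, the form $\fb$ is bounded and coercive on $(H,\|\cdot\|_*)$.

Let $\psi\in H$ satisfy $\psi=1$ on $\Sigma$ and $\fb(\psi,\vp)=0$ for all $\vp\in H_0$. Put $Z=\fb[\psi]=\fb(\psi,1)$. Comparing $\psi$ with the constant $1$ and with a fixed cutoff supported in $D$, we get $\|\psi\|_*^2\lesssim\kappa$. Consequently
\[
\|\psi\|_{H^1(B)}\lesssim1,\qquad \Re Z\gtrsim\kappa,\qquad \|\psi\|_{H^1(E)}\lesssim\ell\kappa .
\]
The last bound follows from the first if $\kappa=\ell^{-1}$. If $\kappa=\delta$, test with an extension of $\bar\psi|_E$ belonging to $H_0$ to get $\ell^{-1}\|\psi\|_{H^1(E)}^2\lesssim\delta\|\psi\|_{H^1(E)}$.

Now $Z=t_0\int_{\partial B}\psi+O(\eps^2\ell\kappa+\theta)$ and $J_j(\psi)=(1+o(1))\,t_0\int_{\partial B}\psi$. Decreasing $c_*$ and using \eqref{eq:im}, we obtain
\begin{equation}\label{eq:Z}
|J_j(\psi)|\gtrsim\kappa,\qquad 0<-\Im Z\lesssim\theta+\eps^{N-2}\kappa^2 .
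\end{equation}

Choose the content so that $\tilde\sigma=\tau I$ and $p=\bar Z/|\Sigma|$ in $\Sigma$. Since $\Im p$ is bounded below in $D$, testing \eqref{eq:weak} with $\bar v$ shows that $\tau\|\nabla v\|_{L^2(\Sigma)}^2$ stays bounded as $\tau\to\infty$ with all else fixed. Let $m$ be the mean of $v$ over $\Sigma$. Testing with $\psi$ gives
\[
(Z-\bar Z)\,m+\fb(\psi,v-m)=J_j(\psi).
\]
The term $\fb(\psi,v-m)$ depends only on the trace of $v-m$ on $\partial\Sigma$, so it tends to zero. For large $\tau$ we therefore have
\begin{equation}\label{eq:m}
|m|\gtrsim\frac{\kappa}{|\Im Z|},\qquad Q\ge|\Im Z|\,|m|^2\gtrsim\min\{\kappa^2/\theta,\ \eps^{2-N}\}.
\end{equation}
Since $\kappa\lesssim\kappa^2/\theta$, the claim follows from \eqref{eq:opt}. In the two remaining cases $\cE\asymp\eps^{N-2}\kappa$.

\emph{Case 2: $\theta>c_*\kappa$ and $\lambda\ell\le c_1$.} Here $\kappa=\lambda\asymp\theta h$. For any content, Lemma~\ref{lem:upper} gives $X+Y\lesssim1$. By \eqref{eq:coer} and \eqref{eq:flux}, $\|z\|_{H^1(E)}\lesssim\ell\lambda\le c_1$. Also $\hat j=1+o(1)$ in $H^1(E)$. Thus $\|v\|_{L^2(\partial D)}\gtrsim1$ if $c_1$ is small. Then \eqref{eq:trace} forces $X\gtrsim1$, and \eqref{eq:opt} gives $\Im\cA(j,j)\gtrsim\kappa$.

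\emph{Case 3: $\theta>c_*\kappa$ and $\lambda\ell>c_1$.} Here $\kappa\asymp\ell^{-1}$. Take $\tilde\sigma=\delta I$ and $p=i\delta h^{-2}$ in $\Sigma$. For large $C$, Poincar\'e's inequality (needed when $h=1$) and \eqref{eq:mult} give
\[
\Re\fd[v]-C\Im\fd[v]\gtrsim\delta\|\nabla v\|_{L^2(D)}^2+\delta h^{-2}\|v\|_{L^2(D)}^2\gtrsim\lambda\|v\|_{L^2(\partial D)}^2 .
\]
Since $|z|_E^2\gtrsim\ell^{-1}\|z\|_{L^2(\partial D)}^2$ and $v-z=\hat j$, the first identity in \eqref{eq:id} yields
\[
|\fd(v,\overline{\hat j})|\gtrsim|z|_E^2+\ell^{-1}.
\]
Moreover, $|\fd(v,\hat j-\overline{\hat j})|=|\fe(z,\hat j-\overline{\hat j})|\lesssim\eps|z|_E$ by \eqref{eq:hard}. The second identity in \eqref{eq:id} now gives $|\cA(j,j)|\ge c\ell^{-1}-C\eps^2\gtrsim\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:far} and Lemma~\ref{lem:upper}, $|V-V_h|\le C\cE$. Since $j$ is a mean of plane waves, Lemma~\ref{lem:lower} gives $V\gtrsim\min\{1,\cE\}$. If $C\cE\le V_h/2$, the first inequality gives the lower bound in \eqref{eq:main}; otherwise the second does. The last assertion follows from Lemma~\ref{lem:ext}.
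\end{proof}

By \eqref{eq:table}, a dense layer makes $\cE$ as small as we please. It remains to see how small a coating can make $V_h$.

\begin{thm}\label{thm:2}
\textup{(i)} Let $D$ be the image of the unit ball under a bi-Lipschitz map of $\R^N$ which is the identity outside a compact set; for instance, let $D$ be convex. For every integer $M\ge1$ there are $R$, $K$ and coatings, depending on $k=\eps\omega$, such that
\[
V_h\le C_M\eps^{N+2M}\qquad\text{for }\eps<\eps_0(M).
\]
For $M=1$ the coating can be chosen independent of $\eps$ and $\omega$. If $D$ is the unit ball, the coatings are isotropic, radial and piecewise constant, with values in $[\frac12,2]$.

\textup{(ii)} Let $D$ be arbitrary, and let the coating be independent of $\eps$. Then $V_h\ge c\,\eps^{N+2}$ for small $\eps$, even if only plane waves are incident. Here $c>0$ and the threshold for $\eps$ depend on the coating.
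\end{thm}

\begin{rem}\label{rem:2}
Take the coating in (i), $\eta=1$ and $\delta=\eps^r$ with $r\ge4M+2$. Theorem~\ref{thm:1} gives
\[
|A(\hat x)|\le C_M\,\eps^{N+2M}\|u^i\|_{H^1(\Omega)}\qquad\text{for every regular passive content}.
\]
By \eqref{eq:table}, no smaller $r$ suffices. For a fixed coating, $V\gtrsim\eps^{N+2}$ whatever the layer \eqref{eq:layer}, and this order is attained with $r=6$.

For $N=2$, two notions of S-vanishing structure of order $M$ appear in \cite{AKLL}. The first requires the modes of degree at most $M$ not to scatter at one given frequency. Our proof constructs such structures at all sufficiently small $k$, with an outer radius depending on $M$. The second, on which the enhancement theorem of \cite{AKLL} rests, is a fixed coating with amplitude $o(\eps^{2M})$. Part (ii) shows that no such coating exists for $M\ge2$.
\end{rem}

Part (i) is proved by perturbation from a small core, a device used for the static problem in \cite{DLT}. The case $M=1$ is essentially the classical neutral coated inclusion.

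\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(i)}]
Push-forward by the given map does not change $\cA_h$, so we may assume that $D$ is the unit ball. Put $s=|x|/R$, $b=1/R$ and $\mu=k^2R^2$. Choose disjoint closed intervals $I_1,\dots,I_M\subset(\frac12,1)$ of positive length. For $a=(a_0,\dots,a_M)$ near $0$, let
\[
\sigma_0=1+\sum_{i=1}^Ma_i1_{I_i}(s),\qquad q_0=1+a_01_{(1/2,1)}(s).
\]
If $u_n(s)$ is the radial factor of a solution of degree $n$, put $y_n=\sigma_0s^{N-1}u_n'/u_n$ for $n\ge1$ and $y_0=\mu^{-1}\sigma_0s^{N-1}u_0'/u_0$. Then
\begin{align*}
y_0'&=-q_0s^{N-1}-\mu y_0^2/(\sigma_0s^{N-1}),\\
y_n'&=n(n+N-2)\sigma_0s^{N-3}-\mu q_0s^{N-1}-y_n^2/(\sigma_0s^{N-1}).
\end{align*}
Let $\Psi(a,\xi,\mu)$ be the value of $y=(y_0,\dots,y_M)$ at $s=1$ when $y(\frac12)=\xi$. Let $\xi^0(\mu)$ be the value of $y(\frac12)$ for the entire solutions in free space. Let $\xi^b(\mu)$ be its value under the sound-hard condition $y(b)=0$.

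The functions $\xi^0$ and $\xi^b$ are smooth near $\mu=0$, and $\Psi$ is smooth near $(0,\xi^0(0),0)$. At $\mu=0$ the sound-hard solutions for $s<\frac12$ are
\[
y_0=-\frac{s^N-b^N}N,\qquad u_n=s^n+\frac{n}{n+N-2}\,b^{2n+N-2}s^{2-N-n}\quad(n\ge1).
\]
Hence $\xi^b(0)\to\xi^0(0)$ as $b\to0$.

Linearize at $(0,\xi^0(0),0)$, where $y_n=ns^{N-2}$ for $n\ge1$. The matrix $\partial_a\Psi$ is block diagonal, with
\[
\frac{\partial\Psi_0}{\partial a_0}=-\int_{1/2}^1s^{N-1}ds,\qquad
\frac{\partial\Psi_n}{\partial a_i}=n(2n+N-2)\int_{I_i}s^{2n+N-3}ds\quad(n,i\ge1).
\]
It is invertible. Otherwise, a nontrivial combination of $M$ powers of $s$ would have a zero in each $I_i$, contrary to Descartes' rule of signs. By the implicit function theorem, for a sufficiently small fixed $b$ there is a smooth function $a(\mu)$, defined for small $\mu$, with $|a_i|\le\frac12$ and
\[
\Psi(a(\mu),\xi^b(\mu),\mu)=\Psi(0,\xi^0(\mu),\mu).
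\]

Let $e^{(n)}$ be the component of $e$ of spherical degree $n$, and let $e^>=e-\sum_{n\le M}e^{(n)}$. A polynomial of degree $M$ has no component of higher degree, so Taylor's formula gives $\|e^>\|_{H^1(B)}\lesssim\eps^{M+1}$. Let $\Lambda_n$ and $\Lambda_n^0$ be the interior Dirichlet-to-Neumann eigenvalues on $\partial B$ for the coated obstacle and for free space. Rotational symmetry, \eqref{eq:far} and \eqref{eq:hard} give
\[
\cA_h(e,e')=\sum_{n\le M}(\Lambda_n^0-\Lambda_n)\int_{\partial B}\hat e^{(n)}e'^{(n)}+O(\eps^{2M+2}).
\]
With $a=a(\mu)$ the sum vanishes, which proves the first assertion.

For $M=1$, take instead $a=a(0)$. Then $\Lambda_0-\Lambda_0^0=O(\eps^4)$ and $\Lambda_1-\Lambda_1^0=O(\eps^2)$. The corresponding integrals are $O(1)$ and $O(\eps^2)$, by \eqref{eq:hard}. Hence $\cA_h=O(\eps^4)$.
\end{proof}

For part (ii) we show that, once the leading term of the amplitude has been cancelled, the next term in the forward direction is a nonnegative energy. This parallels the sign of the fourth-order Bloch coefficient in periodic homogenization \cite{COV}. For restrictions of a different kind on neutral scatterers, see \cite{Nor}. In the next three lemmas the coating is fixed, and constants may depend on it.

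\begin{lem}\label{lem:static}
Suppose that $\fe(\xi_k,\cdot)=\cL_k$ on $H^1(E)$, where $\cL_k\to\cL$ weakly-$*$ and $\ell\cL_k(1)\to0$ as $k\to0$. Continue $\xi_k$ outside $B$ as an outgoing solution. Then $\|\xi_k(t\,\cdot)\|_{L^2(\mathbb S^{N-1})}$ is bounded uniformly in $k$ and $t\ge R$. Moreover, $\xi_k$ converges, weakly in $H^1(E)$ and in $L^2$ on each sphere $|x|=t\ge R$, to the solution $\xi$ of
\[
\int_G\sigma_0\nabla\xi\cdot\nabla\vp=\cL(\vp),\qquad |\xi|+|x||\nabla\xi|=O(|x|^{1-N}).
\]
The test functions $\vp$ belong to $H^1(G)$ and have bounded support.
\end{lem}

\begin{proof}
Splitting off the mean of $\vp$ gives $|\cL_k(\vp)|\lesssim|\vp|_E$, so $|\xi_k|_E\lesssim1$. Taking $\vp=1$ gives $t_0\int_{\partial B}\xi_k=\cL_k(1)+O(k^2\ell^{1/2})$. Thus the mean of $\xi_k$ on $\partial B$ tends to zero, and $\xi_k$ is bounded in $H^1(E)$. We can pass to the limit because $t_n\to(n+N-2)/R$. For $t\ge R$, the ratio $\mathsf h_n(t)/\mathsf h_n(R)$ has modulus at most one and tends to $(R/t)^{n+N-2}$. This gives the remaining assertions.
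\end{proof}

Let $\phi_d$ solve $\nabla\cdot(\sigma_0\nabla\phi_d)=0$ in $G$, with zero conormal derivative on $\partial D$ and $\phi_d-d\cdot x\to0$ at infinity.

\begin{lem}\label{lem:eikonal}
Suppose that $\sup_{d,\hat x}|\cA_h(e_d,e_{-\hat x})|=o(k^4)$ along a sequence $k\to0$. Then $\sigma_0\nabla\phi_d\cdot\nabla\phi_d=q_0$ a.e.\ in $G$, for every unit vector $d$.
\end{lem}

\begin{proof}
Fix $d$, and put $\phi=\phi_d$, $\psi=\phi-d\cdot x$ and $\rho=q_0-\sigma_0\nabla\phi\cdot\nabla\phi$.

\emph{Step 1: the leading term.} By \eqref{eq:n} and Lemma~\ref{lem:static}, $(\hat e_d-e_d)/(ik)\to\psi$ weakly in $H^1(E)$. Hence
\[
k^{-2}\cA_h(e_d,e_{-\hat x})\to\int_Eq_0-|B|+\int_{\partial B}\big(\psi\,\hat x\cdot n-(\hat x\cdot x)\,\partial_n\psi\big).
\]
The limit is zero for all $\hat x$, and the last integral is odd in $\hat x$. So $\int_Eq_0=|B|$, and $\psi$ has no component of degree one outside $B$. It follows that $|\psi|+|x||\nabla\psi|=O(|x|^{-N})$ and $\rho=O(|x|^{-N-1})$. Also,
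\[
\int_G\rho=\lim_{t\to\infty}\Big(|B_t|-\int_{\partial B_t}\phi\,\partial_n\phi\Big)=0 .
\]
By the weak maximum principle, $\phi$ is bounded in $E$. Test its equation with $\phi|\vp|$, where $\vp$ is bounded and extended to have bounded support. This gives
\begin{equation}\label{eq:rho}
\int_E|\rho||\vp|\lesssim\|\vp\|_{H^1(E)},
\end{equation}
which extends to all $\vp\in H^1(E)$ by truncation.

\emph{Step 2: an exact formula.} The function $w_k=e^{ik\phi}$ satisfies the sound-hard condition and
\[
\nabla\cdot(\sigma_0\nabla w_k)+k^2q_0w_k=k^2\rho\,w_k .
\]
For fixed $k$, both $w_k-e_d$ and its gradient are $O(|x|^{-N})$. Regard $\hat e_d$ as the total field on $G$, and write $\hat e_d=w_k+k^2z_k$. Green's identity for $\hat e_d$ and $\bar w_k$ on large balls gives
\begin{equation}\label{eq:forward}
\cA_h(e_d,e_{-d})=k^2\int_G\rho\,\bar w_k\hat e_d=k^4\int_G\rho\,\bar w_kz_k .
\end{equation}
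The function $z_k$ is the outgoing sound-hard solution with right-hand side $-\rho w_k$.

\emph{Step 3: the limit of $z_k$.} Let $\rho_k$ equal $\rho w_k$ outside $B$ and be constant in $B$, with the constant chosen so that $\int_{\R^N}\rho_k=0$. Then $|\rho_k|\lesssim(1+|x|)^{-N-1}$, and $\rho_k\to\rho_0$ pointwise. Put $\zeta_k=\Phi_k*\rho_k$, where $\Phi_k$ is the outgoing fundamental solution of $-\Delta-k^2$.

If $N\ge3$, then $|\Phi_k|\lesssim|x|^{2-N}+|x|^{-1}$. If $N=2$, we may subtract from $\Phi_k$ its value at $|x|=1$, and what remains is bounded by $C(1+|\ln|x||)$. In either case
\[
|\zeta_k|\lesssim\ln(2+|x|),\qquad \zeta_k\to\zeta_0=\Phi_0*\rho_0\ \text{ in }C^1_{loc},
\]
by dominated convergence and interior elliptic estimates. Since $\int\rho_0=0$, we also have $\nabla\zeta_0=O(|x|^{-N}\ln|x|)$.

The difference $\xi_k=z_k-\zeta_k$ is an outgoing solution of the homogeneous equation outside $B$. It satisfies $\fe(\xi_k,\cdot)=\cL_k$, where
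\[
\cL_k(\vp)=\int_E\rho w_k\vp-\int_E(\sigma_0\nabla\zeta_k\cdot\nabla\vp-k^2q_0\zeta_k\vp)+\int_{\partial B}\vp\,\partial_n\zeta_k .
\]
These functionals converge, by \eqref{eq:rho}. Since $\int_G\rho=0$,
\[
\cL_k(1)=\int_G\rho\,(w_k-1)+O(k^2)=O(k|\ln k|).
\]
So Lemma~\ref{lem:static} applies. The limit $z_0=\zeta_0+\xi$ solves $-\nabla\cdot(\sigma_0\nabla z_0)=\rho$ with the sound-hard condition, and $\int_{\partial B_t}\bar z_0\,\partial_nz_0\to0$ as $t\to\infty$.

We pass to the limit in \eqref{eq:forward}, using \eqref{eq:rho} in $E$ and dominated convergence of spherical means outside $B$. Since $\rho$ is real, we obtain
\[
k^{-4}\cA_h(e_d,e_{-d})\to\int_G\rho z_0=\int_G\sigma_0\nabla z_0\cdot\nabla\bar z_0 .
\]
By hypothesis the limit is zero. Hence $z_0$ is constant and $\rho=0$.
\end{proof}

Let $U=(U_1,\dots,U_N)$ be the map with $\phi_d=d\cdot U$. The conclusion of Lemma~\ref{lem:eikonal} says that
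\begin{equation}\label{eq:iso}
DU\,\sigma_0\,DU^T=q_0I\quad\text{a.e.\ in }G .
\end{equation}
If $\sigma_0$ and $\partial D$ are smooth near one boundary point, this contradicts the boundary condition $DU\sigma_0n=0$. For measurable coatings we use the theorem of \v Cernavski\u\i\ and V\"ais\"al\"a \cite{Vai}. It states that a continuous, discrete and open map between connected $N$-manifolds is a local homeomorphism outside a closed set of topological dimension at most $N-2$. In particular, the complement of this set is dense and connected.

\begin{lem}\label{lem:rigid}
No coating satisfies \eqref{eq:iso}.
\end{lem}

\begin{proof}
Assume \eqref{eq:iso}. Then $U$ is Lipschitz on $\overline G$, and $|\det DU|\asymp1$. Outside $B$, the map $U$ is harmonic with $|DU|^2=N$, so $D^2U=0$ and $U(x)=x$ there. In particular, $U$ is proper.

Put $\varpi=q_0/|\det DU|$, which is at least some $c>0$, and define
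\[
\nu_y=\sum_{U(x)=y}\varpi(x)\,\delta_x,\qquad P_\vp(y)=\int\vp\,d\nu_y,
\]
where $\delta_x$ is the Dirac mass. By the area formula, $\int P_\vp\Theta\,dy=\int_Gq_0\,\vp\,\Theta(U)\,dx$ for $\Theta\in C_c^\infty(\R^N)$. If $\vp$ is Lipschitz on $\overline G$, we may test the equation for $U_i$ with $\vp\,\Theta(U)$. By \eqref{eq:iso}, this gives
\[
\int P_\vp\,\partial_i\Theta\,dy=-\int_G\Theta(U)\,\sigma_0\nabla U_i\cdot\nabla\vp\,dx,
\qquad\text{so}\qquad |\nabla P_\vp|\le CP_{|\nabla\vp|}.
\]
Taking $\vp=1$ shows that $P_1$ is constant, and it equals $1$ for large $y$. Thus $\nu_y$ is a probability measure for a.e.\ $y$, and $P_\vp$ is Lipschitz with constant $C\|\nabla\vp\|_\infty$.

Using a countable dense set of functions $\vp$, we can therefore redefine $\nu_y$ on a null set so that it is weakly continuous on $\R^N$. By continuity, every $\nu_y$ is supported in $U^{-1}(y)$ and consists of atoms of mass at least $c$.

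The function $\mathsf m(x)=\nu_{U(x)}(\{x\})$ is upper semicontinuous on $\overline G$. It is at least $c$ almost everywhere, because preimages of null sets under $U$ are null. Hence $\mathsf m\ge c$ everywhere, and $U^{-1}(y)=\operatorname{supp}\nu_y$ for every $y$. So $U:\overline G\to\R^N$ is onto and finite-to-one. The continuity of $\nu_y$ shows that it is open.

Let $G_0\subset G$ be the dense connected set on which $U$ is a local homeomorphism. Given $x_0\in G_0$, take $\vp$ equal to $1$ near $x_0$ and supported in a neighborhood on which $U$ is injective. Then $P_{|\nabla\vp|}=0$ near $U(x_0)$. Hence $\mathsf m=P_\vp\circ U$ is constant near $x_0$. It follows that $\mathsf m=1$ on $G_0$, and on all of $\overline G$ by semicontinuity.

Thus $U$ is injective, and so it is a homeomorphism from $\overline G$ onto $\R^N$. This is impossible, since $\overline G$ is a manifold with nonempty boundary.
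\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(ii)}]
By Lemmas~\ref{lem:eikonal} and~\ref{lem:rigid},
\[
\liminf_{k\to0}\,k^{-4}\sup_{d,\hat x}|\cA_h(e_d,e_{-\hat x})|>0.
\]
The assertion follows from \eqref{eq:far}.
\end{proof}

We turn to active contents. By linearity we may take $u^i=0$, since the contribution of $u^i$ is covered by Theorem~\ref{thm:1}. We use the norm
\[
\|f\|_a^2=\int_\Sigma\frac{|f|^2}{\Im q_a}\qquad(\text{with }0/0=0),
\]
whose invariance under push-forward is noted in \cite{LLRU}.

\begin{thm}\label{thm:3}
Let $u^i=0$, and let the coating be arbitrary.

\textup{(i)} For every layer \eqref{eq:layer}, every regular content and every $f$ with $\|f\|_a<\infty$,
\[
|A(\hat x)|\le C\,\eps^{N/2-1}\kappa\,\theta^{-1/2}\exp\big(-c\sqrt{\theta/\delta}\big)\,\|f\|_a .
\]
If $\theta\le c_*\kappa$, there are a content and a source $f\ne0$ for which
\[
\max|A|\gtrsim\min\{1,\ \eps^{N/2-1}\kappa\,\theta^{-1/2}\}\,\|f\|_a .
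\]

\textup{(ii)} Let $\delta=\eps^r$ and $\eta=1$, with $r>2$. Fix any regular content, absorbing or not. For small $\eps$ and every $f$ for which \eqref{eq:phys} is solvable,
\[
|A(\hat x)|\le C_a\exp(-c\,\eps^{1-r/2})\,\|f\|_{L^2(\Sigma)} .
\]
Here $C_a$ and the threshold for $\eps$ depend also on the content and on $r$. For every $r<2$, in contrast, the content $(\sigma_a,q_a)=(I,0)$ with $f=1$ has $\liminf_{\eps\to0}\max|A|>0$.
\end{thm}

\begin{rem}
In \cite{Liu}, $\Im q_a$ is assumed to be bounded below on $\operatorname{supp}f$, so that $\|f\|_a\lesssim\|f\|_{L^2}$. The bound obtained there is $C\eps^{N/2+\min\{0,r-2\}}\|f\|_{L^2}$. Part (i) recovers this for $r\le2$ and makes it exponentially small for $r>2$. Part (ii) identifies $r=2$ as the threshold beyond which absorption in $\Sigma$ is unnecessary.
\end{rem}

We need a decay estimate, which we prove with Agmon's exponential weights \cite{Agm}. Let $L'=\{x\in L:\mathsf d(x)>d_0\}$. Let $\chi_1$ be a Lipschitz cutoff equal to $1$ where $\mathsf d\le d_0$ and to $0$ where $\mathsf d\ge2d_0$.

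\begin{lem}\label{lem:agmon}
If $f=0$ and $e$ is a wave, then
\[
Q+\theta\|v\|_{L^2(L')}^2\lesssim\kappa^2\theta^{-1}\exp\big(-c\sqrt{\theta/\delta}\big).
\]
\end{lem}

\begin{proof}
For $h=1$ this follows from Lemma~\ref{lem:upper} and \eqref{eq:cacc}. Let $h<1$, so that $\theta=\delta h^{-2}$. For $0<s\le1$, put $W=\exp(s\min\{\mathsf d,d_0\}/h)$. Since $W=1$ on $\partial D$, we have
\[
\fd[v]=\fd(v,W^2\chi_1^2\bar v)=\fd(v,W^2\bar v).
\]
Take the real part of the first equality and the imaginary part of the second. Note that $|\nabla W|\le sW/h$ and that $\chi_1=1$ wherever $\nabla W\neq0$. With norms in $L^2(L)$, Lemma~\ref{lem:upper} gives
\begin{align*}
\delta\|W\chi_1\nabla v\|^2&\lesssim\frac{\kappa^2}{\theta h^2}+\theta\|Wv\|^2,\\
\theta\|Wv\|^2+e^{2sd_0/h}Q&\lesssim\frac{\kappa^2}{\theta h^2}+s\big(\theta\|Wv\|^2+\delta\|W\chi_1\nabla v\|^2\big).
\end{align*}
For a small fixed $s$, the left side of the second inequality is therefore at most $C\kappa^2/(\theta h^2)$. Since $W=e^{sd_0/h}$ on $L'$, the lemma follows after absorbing $h^{-2}$ into the exponential.
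\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $v$ be any solution of \eqref{eq:weak} with incident wave $e_{-\hat x}$ and no source. The symmetry of \eqref{eq:weak} and \eqref{eq:far} show that the amplitude radiated by $f$ is
\begin{equation}\label{eq:recip}
A(\hat x)=-c_0\int_\Sigma fv .
\end{equation}

(i) We have $\omega^2\int_\Sigma\Im q_a|v|^2=\eps^{N-2}Q$. The upper bound follows from the Cauchy--Schwarz inequality and Lemma~\ref{lem:agmon}. For the lower bound, take $f=1$ and the content from Case~1 of Lemma~\ref{lem:lower}. The mean of $A$ over $\hat x$ is $-c_0|\Sigma|m$, and $\|f\|_a^{-2}\asymp\eps^{N-2}|\Im Z|$. Now use \eqref{eq:Z} and \eqref{eq:m}.

(ii) Let $r>2$, and allow constants to depend on the content. Subtracting a trapped mode, we may assume that $v$ is orthogonal in $L^2(\Sigma)$ to all trapped modes. Define the functional
\[
\Gamma(\vp)=\int_\Sigma(\sigma_a\nabla v\cdot\nabla\vp-\omega^2q_av\vp),\qquad\vp\in H^1(\Sigma).
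\]
The trapped modes are exactly the functions with zero trace on $\partial\Sigma$ for which this functional vanishes. They do not depend on $\eps$. Hence G\aa rding's inequality and the usual compactness argument give
\begin{equation}\label{eq:cauchy}
S:=\|v\|_{H^1(\Sigma)}\lesssim\|v\|_{L^2(\partial\Sigma)}+\|\Gamma\|_{H^1(\Sigma)^*}.
\end{equation}

Put $\chi_2=1-\chi_1$ and $\delta'=\eps^{N-2+r}$, and let
\[
S_0=\|v\|_{L^2(L')},\qquad S_1=\|\chi_2\nabla v\|_{L^2(L)} .
\]
Since $\kappa\le\theta$, Lemma~\ref{lem:agmon} gives $S_0\lesssim\exp(-c\eps^{1-r/2})$. Test \eqref{eq:weak} with $\chi_2^2\bar v$ and with $\chi_2^2\vp$, and apply the analogue of \eqref{eq:mult} in $L$ to $\chi_2v$. We obtain
\[
\delta'S_1^2\lesssim S^2+S_0^2,\qquad \|\Gamma\|_{H^1(\Sigma)^*}\lesssim\delta'S_1+S_0,\qquad \|v\|_{L^2(\partial\Sigma)}^2\lesssim S_0(S_0+S_1).
\]
Inserting these into \eqref{eq:cauchy} gives
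\[
S\lesssim S_0+\delta'^{-1/4}S_0^{1/2}(S+S_0)^{1/2}+\delta'^{1/2}(S+S_0).
\]
As $\delta'\to0$, it follows that $S\lesssim\delta'^{-1/2}S_0$. The estimate follows from \eqref{eq:recip} after decreasing $c$.

Finally, let $r<2$ and $(\sigma_a,q_a)=(I,0)$, and let $v$ be the passive field with incident wave $j$. Since $\eps^2/\kappa\to0$, Poincar\'e's inequality gives $\Re(\fe+\fd)[\vp]\gtrsim\kappa\|\vp\|_{H^1(B)}^2$. Also,
\[
(\fe+\fd)(v-1,\vp)=J_j(\vp)-\fe(1,\vp)+\int_Lp\vp=O(\eps^2)\|\vp\|_{H^1(B)} .
\]
Hence $v\to1$ in $H^1(B)$. By \eqref{eq:recip}, the mean of $A$ for $f=1$ tends to $-c_0|\Sigma|\ne0$.
\end{proof}

\section{Conclusion and discussion}

When it is small, the visibility of a near-cloak is comparable to a sum of three terms. The term $V_h$ is the scattering of the coated sound-hard obstacle. The term $\eps^{N-2}\kappa$ measures the flux admitted by the lossy layer. The term $\eps^{N-2}\kappa^2/\theta$ comes from the worst resonance of the content. The last two can be made as small as desired by raising the density of the layer. The first has order $\eps^N$ without a coating and, at best, order $\eps^{N+2}$ with a fixed coating. With coatings tuned to the frequency it can be made smaller than any prescribed power of $\eps$.

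Some cases remain outside our results. The frequency is fixed, and we have not tracked the dependence of the constants on it. The class \eqref{eq:layer} excludes layers with $|\Re q_l|\gg\Im q_l$. In Theorem~\ref{thm:3} we do not determine the best constant in the exponent, and part (ii) does not decide the borderline case $r=2$.

\end{document}
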